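\documentclass[12pt,english]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Hmax}{H_{\max}}
\newcommand{\Hmin}{H_{\min}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\LARGE\bfseries Unitary Dynamics and Dust Abundance\\ in Revised Canonical Quantum Cosmology\\}
\vspace*{1cm}
PACS 04.60.Ds, 98.80.Qc\\ \vspace*{1cm}
{\bfseries Abstract}
\end{center}

Montani \cite{M03} interpreted the clock of his revised canonical quantum gravity as a dust fluid and asked whether it could be the dark matter. His answer rested on a special solution of the closed Friedmann model without the inflaton potential, and on a classical estimate.

We treat the quantum problem without approximation, for any number of scalar fields with arbitrary continuous potentials bounded from below, including the Mixmaster model. We find all the unitary dynamics. No condition is needed at infinite volume, and the conditions at the singularity correspond one-to-one to unitary maps between the two frequency components of the Wheeler--DeWitt solutions. For $C^3$ potentials that are non-negative or have a positive stationary value, the dust mass has the whole real line as its spectrum, so the Planckian bound proposed earlier does not hold. Finally, in every state and for every boundary condition, a dust mass of at least $M$ limits the time spent at volumes below $v$ to order $\sqrt{v/M}$. This turns the conflict between inflation and a dark matter role for the clock into an exact quantum inequality.
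\end{titlepage}

\section{Preliminary Remarks}

A Schr\"odinger equation defines an evolution only after its Hamiltonian has been given a self-adjoint domain. In cosmology there are usually many such domains, and a prediction is reliable when it holds for all of them.

A useful guide is a Universe whose only degree of freedom is the volume $v$. In suitable units its stationary states obey
\begin{equation}
w''+\rho(v)\,w=\frac{\epsilon}{v}\,w\,,\qquad \|w\|^2=\int_0^\infty |w|^2\,\frac{dv}{v}\,,
\label{toy}
\end{equation}
where $\rho$ is the energy density. Where $\Omega^2=\rho-\epsilon/v$ is large, $\Omega|w|^2+|w'|^2/\Omega$ is an adiabatic invariant. The squared norm is then roughly proportional to $\int dv/(2v\Omega)$, which is the proper time, because the Friedmann equation reads $dv/dt=2v\Omega$. If $\rho$ does not grow with $v$, this time diverges at infinity, and one expects no boundary condition there. If $\rho\ge0$ and $\epsilon=-M<0$, the time needed to reach $v_0$ from the singularity is at most $\sqrt{v_0/M}$. We shall prove counterparts of both statements when the $\rho(v)$ are unbounded operators that do not commute with each other.

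Adding the kinematical term to the gravitational action \cite{M02} replaces the Wheeler--DeWitt equation by a Schr\"odinger equation. As argued in \cite{M03}, in line with \cite{KT91,BK95}, its time is the proper time of a dust, and an eigenvalue $\epsilon$ represents a dust mass $-\epsilon$. We take this framework as given. For the closed Friedmann--Robertson--Walker (FRW) model of radius $R$, with radiation and an inflaton, the equation of \cite{M03} is
\begin{equation}
i\partial_t\Psi=\left\{\frac{\ell^2}{3\pi}\partial_R\frac1R\partial_R-\frac{\partial_\phi^2}{4\pi^2R^3}+\frac{\mu^2}{R}-\frac{3\pi R}{4\ell^2}+2\pi^2R^3V_T(\phi)\right\}\Psi\,.
\label{frw}
\end{equation}
Here $\hbar=c=1$, $\ell$ is the Planck length and $V_T$ is a Coleman--Weinberg potential with a thermal mass. In \cite{M03} the potential is dropped, and a Gaussian solution leads to $|\epsilon|<\sqrt{3\pi/2}\,M_{Pl}$, hence to a present density parameter of order $10^{-63}$. A classical estimate then indicates that a dust heavy enough to be the dark matter would prevent inflation.

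Later work in this framework omits the potential or uses an adiabatic separation of the variables \cite{BM06,CMP14,DM26}. Self-adjoint domains have been described for fluid and unimodular models that reduce to ordinary differential equations \cite{GD83,Ma15,ABFM15,GT19,GM20,G26}. For more general models their existence is known \cite{PB16}, but we know of no classification. The obstacle is that the operator is hyperbolic and not semibounded. For such operators even classical completeness does not guarantee essential self-adjointness \cite{K19}.

After two sections of preparation, we answer three questions. Which unitary evolutions does the equation admit (Section~4)? Which dust masses do they allow (Section~5)? Can any of them reconcile a dark matter role for the dust with inflation (Section~6)?

\section{The Homogeneous Universe and the Reference Fluid}

Set $v=\pi R^3/3\ell^2$, $\xi=\sqrt{12\pi}\,\ell\phi$ and $w\propto\sqrt R\,\Psi$. Since
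\[
R^{1/2}\,\partial_RR^{-1}\partial_R\,R^{-1/2}=9R^{-3}\left(v^2\partial_v^2+\tfrac5{36}\right),
\]
equation (\ref{frw}) becomes $i\partial_tw=Hw$ in $\mathcal H=L^2(\mathbb R_+,dv/v;\mathfrak h)$, where $\mathfrak h=L^2(\mathbb R^n)$ and
\begin{equation}
H=v\left(\partial_v^2+\rho(v)\right),\qquad
\rho(v)=\frac{-\Delta_\xi+c_\nu}{v^2}+\frac{W(\xi)}{v^{4/3}}+\frac{U(\xi)}{v^{2/3}}+V(\xi)\,,\qquad c_\nu=\frac{1-\nu^2}{4}\,.
\label{H}
\end{equation}
We study (\ref{H}) for any $n\ge1$. Our only assumptions are that $W,U,V$ are real and continuous and that, for some $\kappa,\Lambda\ge0$,
\begin{equation}
0\le\nu<1\,,\qquad W\ge0\,,\qquad U\ge-\kappa\,,\qquad V\ge-\Lambda\,.
\label{hyp}
\end{equation}

Equation (\ref{frw}) has $n=1$, $\nu=2/3$ and $\kappa^{3/2}=9\pi/8\ell^2$. We take the temperature proportional to $1/R$, so that the thermal mass is a positive part of $U$. The diagonal Bianchi IX model with scalar fields is also included: two of the $\xi$ are Misner's anisotropies, and $U$ contains the full curvature potential. The parameter $\nu$ describes the factor ordering. The Laplace--Beltrami ordering has $\nu=(n-1)/2$ and is covered for $n\le2$.

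We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the product and norm of $\mathfrak h$, and $\ip{\cdot}{\cdot}_{\mathcal H}$ and $\|\cdot\|$ for those of $\mathcal H$. Let $\Hmin$ be the closure of $H$ on $C_c^\infty(\mathbb R_+\times\mathbb R^n)$. Its adjoint $\Hmax$ acts on all $w\in\mathcal H$ for which the distribution $Hw$ lies in $\mathcal H$. A \emph{realization} $\hat H$ is a self-adjoint extension of $\Hmin$. We fix an exponent $0<\theta<1-\nu$. Throughout, $C$ denotes constants that depend \emph{only on $\nu$ and $\theta$}, while $C'$ may depend on the model.

To bring in the dust, choose a mass $M>0$ and a frequency $\lambda>0$ such that
\begin{equation}
\Lambda\le\lambda^2\,,\qquad \kappa^3\le\lambda^2M^2\,,\qquad \lambda\le M\,.
\label{adm}
\end{equation}
Any large $M=\lambda$ will do. In the variable $Mv$ the operator $H/M$ again has the form (\ref{H}), with $\kappa$, $\Lambda$, $\lambda$ replaced by $\kappa M^{-4/3}$, $\Lambda M^{-2}$, $\lambda/M$. We may therefore set $M=1$ and restore it later. With $x=\kappa v^{1/3}$ we have the identity $\rho+1/v=b-q$, where
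\begin{gather*}
b=\frac{-\Delta_\xi+c_\nu}{v^2}+\frac{W}{v^{4/3}}+\frac{U+\kappa}{v^{2/3}}+V+\Lambda+\lambda^2+\frac{m}{v}\,,\\
m=1-\frac{x}{1+x^2}\,,\qquad q=\lambda^2+\Lambda+\frac{\kappa^3}{1+x^2}\,.
\end{gather*}
Putting $x=\tan\alpha$ one finds $m\ge\frac12$, $|v\partial_vm|\le\frac1{12}$ and $|(v\partial_v)^2m|\le\frac1{18}$. Every other term of $b$ is a non-negative form times $v^{-a}$, with $0\le a\le2$. Hence, as quadratic forms,
\begin{equation}
\begin{gathered}
b\ge\frac{c_\nu}{v^2}+\omega^2\,,\qquad \omega^2\equiv\lambda^2+\frac1{2v}\,,\qquad -2b\le vb'\le0\,,\qquad \pm v^2b''\le6b\,,\\
0\le q\le3\lambda^2\,,\qquad |vq'|\le\lambda^2\,.
\end{gathered}
\label{ec}
\end{equation}
The two bounds on $vb'$ are the operator form of the dominant energy condition. The upper one will control large volumes and the lower one the singularity.

Since $H$ is not elliptic, an element of $D(\Hmax)$ need not have finite energy, and we must give a meaning to its Cauchy data. For $a=0,\frac12,1$, let $\mathcal E_a$ be the Hilbert space of pairs $(f,g)$ with squared norm $|b^{a/2}f|^2+|b^{(a-1)/2}g|^2$. By (\ref{ec}), different values of $v$ give equivalent norms. The Wronskian
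\[
\sigma\big((f,g),(f_1,g_1)\big)=\ip{f}{g_1}-\ip{g}{f_1}
\]
identifies $\mathcal E_0$ with the dual of $\mathcal E_1$, and $\mathcal E_{1/2}$ isometrically with its own dual.

For real $E$ put $\mathcal L=(H-E)/v$. In the variable $\ln v$, the equation $\mathcal Lu=0$ is a flat wave equation for $u/\sqrt v$ with a locally bounded potential. Compactly supported data in $\mathcal E_1$ therefore have unique solutions, with compact support at each $v$. These data are dense, and the energy inequality for $|u'|^2+\ip{u}{bu}$ gives a locally bounded propagator $\mathcal U_E(v,v_1)$ on $\mathcal E_1$. It preserves $\sigma$, so it extends by duality to $\mathcal E_0$ and acts on $\mathcal E_{1/2}$ by interpolation (compare \cite{DS19}).

Now let $w\in D(\Hmax)$. Subtract from it the finite energy solution with source $\mathcal Lw$ and zero data at $v_1$. This leaves a distributional solution $u\in L^2_{loc}(\mathbb R_+;\mathfrak h)$ of $\mathcal Lu=0$. Mollifying first in $\xi$ and then in $v$, we see that $\int\ip{\mathcal L\zeta}{u}dv=0$ for every compactly supported $\zeta\in H^1$ with $\mathcal L\zeta\in L^2$.

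Let $\chi(v)$ be a smooth step from $0$ to $1$. For homogeneous solutions $\zeta$ with compactly supported data in $\mathcal E_1$, the functional
\[
J(\zeta)=\int\ip{\mathcal L(\chi\zeta)}{u}\,dv=\int\ip{2\chi'\zeta'+\chi''\zeta}{u}\,dv
\]
is independent of $\chi$ and bounded on $\mathcal E_1$. A solution with data $c\in\mathcal E_0$, put in place of $u$, gives $J(\zeta)=-\sigma(\zeta,c)$. By subtracting a suitable one from $u$ we may assume $J=0$. Given $g\in C_c^\infty$, solve $\mathcal L\zeta=g$ with $\zeta=0$ at large $v$, and place the step below the support of $g$. Then $0=\int\ip{\mathcal L(\chi\zeta)}{u}dv=\int\ip{g}{u}dv$, so $u=0$.

Thus every $w\in D(\Hmax)$ satisfies
\begin{equation}
(w,w')(v)=\mathcal U_E(v,v_1)\,c(v)\,,\qquad c(v_1)\in\mathcal E_0\,,\qquad
c'(v)=\mathcal U_E(v_1,v)\left(0,\frac{(H-E)w}{v}\right).
\label{duh}
\end{equation}
In particular, $w$ is a locally uniform limit in $\mathcal E_0$ of finite energy solutions with the same source. Any identity whose terms are continuous on $\mathcal E_0$ can be checked on such solutions, and it then holds for $w$ in integrated form.

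\section{The Adiabatic Invariant}

Differentiating the operator analogue of $\Omega|w|^2+|w'|^2/\Omega$ would involve derivatives of square roots of non-commuting operators. We avoid them by writing the invariant as an integral of resolvents.

Consider $y''+By=g$, where $B$ is a $C^2$ family of forms with a fixed domain and
\[
B\ge\beta^2>0\,,\qquad \pm B'\le\eta B\,,\qquad \pm B''\le2\eta^2B\,.
\]
For $\tau\ge0$ define
\begin{gather*}
G=(B+\tau^2)^{-1}\,,\qquad S=G^{1/2}\,,\qquad \Phi=GB'G\,,\qquad X=2\tau^2G\Phi\,,\\
p_\tau=|Sy'|^2+|B^{1/2}Sy|^2\,,\qquad F_\tau=p_\tau+2\re\ip{y'}{Xy}\,.
\end{gather*}
From $G'=-\Phi$, $BG=1-\tau^2G$ and $\partial_\tau\Phi=-2\tau(G\Phi+\Phi G)$ we get
\[
G'+X+X^*=-\partial_\tau(\tau\Phi)\,,\qquad (BG)'-BX-X^*B=-\partial_\tau(\tau^3\Phi)\,.
\]
These two operators are the coefficients of the terms quadratic in $y'$ and in $y$ in the derivative of $F_\tau$. Therefore
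\begin{equation}
\begin{gathered}
F_\tau'=-\partial_\tau(\tau D_\tau)+2\re\big[\ip{y'}{X'y}+\ip{y'}{Gg}+\ip{g}{Xy}\big]\,,\\
D_\tau=\ip{y'}{\Phi y'}+\tau^2\ip{y}{\Phi y}\,.
\end{gathered}
\label{id}
\end{equation}
This identity is the main tool of the paper. Its leading term is a total derivative in $\tau$, and $D_\tau$ has the sign of $B'$.

To bound the other terms, write $B'=B^{1/2}AB^{1/2}$, where $A$ has norm at most $\eta$, and treat $B''$ likewise. The operators $\tau^2G$ and $B^{1/2}S$ are contractions, and $S\le(\tau^2+\beta^2)^{-1/2}$. Moreover $X'$ consists of three terms quadratic in $B'$ and one linear in $B''$, each ending in $B'G$ or $B''G$. It follows that
\begin{equation}
|\ip{g}{Xy}|\le\frac{2\eta\,|Sg|\,|B^{1/2}Sy|}{\sqrt{\tau^2+\beta^2}}\,,\qquad
|\ip{g}{X'y}|\le\frac{10\eta^2\,|Sg|\,|B^{1/2}Sy|}{\sqrt{\tau^2+\beta^2}}\,.
\label{X}
\end{equation}

\medskip
\noindent i) \emph{Large volumes.} Let $w\in D(\Hmax)$ and $f=(H+1)w$, so that $w''+bw=qw+f/v$. Put
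\[
\mathcal R(a)=\int_a^\infty\left(\lambda|w|^2+\lambda^{-1}|f|^2\right)\frac{dv}v\,,\qquad
r=\lambda|w|^2+\lambda|b^{-1/2}w'|^2+\lambda^{-1}|f|^2\,.
\]
We first control $r$ through the relation
\[
\big(\re\ip{w}{b^{-1}w'}\big)'=|b^{-1/2}w'|^2-|w|^2+\re\ip{w}{(b^{-1})'w'}+\re\ip{w}{b^{-1}(qw+f/v)}\,.
\]
By (\ref{ec}), the last two terms are bounded by $2|w||b^{-1/2}w'|/(v\omega)$ and by $3|w|^2+2|w||f|$. Also $|\ip{w}{b^{-1}w'}|\le|w||b^{-1/2}w'|/\omega$. For $a\ge128$, multiply by $\chi^2$, where $\chi=1$ on $[a,2a]$, $\chi=0$ outside $[a/2,4a]$ and $|v\chi'|\le C$. Since $v\omega\ge1$ there, integration by parts and the Schwarz inequality give
\[
\int_a^{2a}|b^{-1/2}w'|^2dv\le C\int_{a/2}^{4a}\left(|w|^2+|f|^2\right)dv\,.
\]
Summing over dyadic intervals and using $\lambda\le1$,
\begin{equation}
\int_a^\infty r\,\frac{dv}v\le C\,\mathcal R(a/2)<\infty\,.
\label{vir}
\end{equation}
In particular $r(v_j)\to0$ along some sequence $v_j\to\infty$.

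Now take $y=w$, $B=b$, $\beta=\omega$, $\eta=2/v$ and $v\ge128$, so that $v\omega\ge8$. For finite $L$ set
\[
P_L=\int_0^Lp_\tau\,d\tau\,,\qquad N_L=\int_0^L\big(F_\tau-q\ip{w}{Gw}\big)\,d\tau\,.
\]
We have $\int_0^\infty(\tau^2+\omega^2)^{-1}d\tau=\pi/2\omega$ and $q+|vq'|\le4\lambda\omega$. Hence (\ref{X}) yields
\begin{equation}
|N_L-P_L|\le\tfrac12P_L+C\lambda|w|^2\,.
\label{NP}
\end{equation}
Since $P_L\le Lr/\lambda$, it follows that $N_L(v_j)\to0$.

The subtraction in $N_L$ cancels the term $2q\,\re\ip{w'}{Gw}$ of (\ref{id}), leaving
\[
N_L'=-LD_L+\int_0^L\Big\{2\re\big[\ip{w'}{X'w}+\tfrac1v\ip{w'}{Gf}+\ip{qw+\tfrac fv}{Xw}\big]-\ip{w}{(qG)'w}\Big\}\,d\tau\,.
\]
The first term is non-negative because $b'\le0$. The term with $X'$ is at most $CP_L/(v^2\omega)$ in modulus. The next is at most $\pi|b^{-1/2}w'||f|/v$, since $\int_0^LG\,d\tau=b^{-1/2}\arctan(Lb^{-1/2})$. The remaining ones are at most $C(\lambda|w|^2+|w||f|)/v$. Using (\ref{NP}), we obtain
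\[
N_L'\ge-Cv^{-3/2}N_L-C\,r/v
\]
with constants independent of $L$.

The function $v^{-3/2}$ is integrable at infinity. Integrating from $v$ to $v_j\to\infty$ and using (\ref{vir}), we find $N_L(v)\le C\mathcal R(v/2)$. We now let $L\to\infty$ in (\ref{NP}). Monotone convergence gives
\begin{equation}
P(v)\equiv|b^{1/4}w|^2+|b^{-1/4}w'|^2\le C\,\mathcal R(v/2)+C\lambda|w(v)|^2\qquad(v\ge128)\,.
\label{large}
\end{equation}
So the data of $w$, known at first to lie in $\mathcal E_0$, lie in $\mathcal E_{1/2}$. By (\ref{duh}) this is then true at every $v>0$.

\medskip
\noindent ii) \emph{Small volumes.} Fix any $v_1\in[128,256]$ and consider $v\le v_1$. Let $u$ be a finite energy solution of $Hu=Eu$, with $E=0$ or $E=-1$. Choose $\gamma$ with $\nu<2\gamma<1-\theta$, write $u=\sqrt v\,y$, and let a dot denote $d/d\ln v$. Then
\[
\ddot y+By=ky\,,\qquad B=v^2b-c_\nu+\gamma^2\,,\qquad k=\gamma^2+\tfrac14\nu^2+v^2q+(E+1)v\,.
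\]
By (\ref{ec}), $0\le k\le2\gamma^2+Cv$ and $\dot B=v^2(2b+vb')\ge0$. The bounds (\ref{X}) hold with $\beta=\gamma$ and $\eta=C$.

This time we integrate over large $\tau$, setting $\Pi=\int_{\tau_0}^\infty p_\tau d\tau$ and $N=\int_{\tau_0}^\infty F_\tau d\tau$. Finite energy makes the integrals converge and gives $\tau D_\tau\to0$ as $\tau\to\infty$. The leading term of (\ref{id}) therefore contributes $\tau_0D_{\tau_0}\ge0$. Furthermore $2k|\ip{\dot y}{Gy}|\le(k/\gamma)p_\tau$. With constants independent of $\tau_0$,
\[
|N-\Pi|\le C\,\Pi/\tau_0\,,\qquad \dot N\ge-\left(2\gamma+Cv+C/\tau_0\right)\Pi\,.
\]
For a fixed, large enough $\tau_0$, Gronwall's inequality gives $\Pi(v)\le Cv^{\theta-1}\Pi(v_1)$.

On one side, $\Pi\ge\gamma\arctan(\gamma/\tau_0)\,|y|^2$. On the other, $\Pi\le\frac\pi2(|B^{1/4}y|^2+|B^{-1/4}\dot y|^2)$, and $C^{-1}b\le B\le Cb$ at $v_1$. Denote by $\|\cdot\|_*$ the norm of $\mathcal E_{1/2}$ at $v_1$, and by $u_d$ the solution with data $d$ there. We have shown that
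\begin{equation}
|u_d(v)|^2\le Cv^\theta\|d\|_*^2\qquad(v\le v_1)\,,
\label{small}
\end{equation}
and by density this holds for all $d\in\mathcal E_{1/2}$.

For $w\in D(\Hmax)$, equation (\ref{duh}) gives $\sigma(d,c'(v))=\ip{u_d}{(H-E)w}/v$. By (\ref{small}) and the self-duality of $\mathcal E_{1/2}$,
\begin{equation}
\int_0^{v_1}\|c'(v)\|_*\,dv\le C\int_0^{v_1}v^{\theta/2}\,|(H-E)w|\,\frac{dv}v\le C\,\|(H-E)w\|\,.
\label{cprime}
\end{equation}

\medskip
\noindent iii) \emph{The two regions together.} Choose $v_1\in[128,256]$ such that $|w(v_1)|^2\le C\|w\|^2$. Then $P(v_1)\le C\mathcal R(0)$ by (\ref{large}). Equations (\ref{small}) and (\ref{cprime}) with $E=-1$ give $|w(v)|^2\le Cv^\theta\mathcal R(0)$ for $v\le128$. For $v\ge128$ we use $\omega|w|^2\le P$ and $\omega^{-1}\le\sqrt{2v}$, which give $|w|^2\le C\sqrt v\,(\mathcal R(0)+\lambda|w|^2)$.

We integrate these two bounds and restore $M$. For every pair $(M,\lambda)$ obeying (\ref{adm}), every $v_0>0$ and every $w\in D(\Hmax)$,
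\begin{equation}
\int_0^{v_0}|w|^2\,\frac{dv}v\le C\,\frac{\Theta(Mv_0)}{M}\left(\lambda\|w\|^2+\frac1\lambda\|(H+M)w\|^2\right),
\label{master}
\end{equation}
where $\Theta(z)=z^\theta$ for $z\le1$ and $\Theta(z)=\sqrt z$ for $z\ge1$. No boundary condition and no upper bound on the potentials has been used.

Quadratic invariants of time dependent oscillators go back to \cite{LR69} and earlier. For wave operators on asymptotically flat spaces, essential self-adjointness has also been derived from a gain of regularity, obtained there by microlocal methods \cite{Va20,NT21}. Here the gain comes from (\ref{id}) and the energy condition, so the potentials need neither smoothness nor decay.

\section{Unitary Quantum Dynamics}

Let $\mathcal K$ be the space of solutions of the Wheeler--DeWitt equation $Hu=0$ with data in $\mathcal E_{1/2}$. For $w\in D(\Hmax)$, take (\ref{duh}) with $E=0$. Then $c(v)$ represents the element of $\mathcal K$ having the same Cauchy data as $w$ at the volume $v$. By (\ref{cprime}) the limit
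\begin{equation}
\Gamma w=\lim_{v\to0}c(v)\in\mathcal K
\label{Gamma}
\end{equation}
exists. By (\ref{large}), with $v_1$ chosen as in iii), $\Gamma$ is bounded in the graph norm $\|w\|_H^2=\|w\|^2+\|Hw\|^2$.

For two elements $w_1,w_2$ of $D(\Hmax)$, equation (\ref{duh}) shows that their Wronskian has derivative $(\ip{w_1}{Hw_2}-\ip{Hw_1}{w_2})/v$. The Wronskian is bounded by the geometric mean of the two quantities $P(v)$. By (\ref{large}) it tends to zero along any sequence $v_j\to\infty$ on which $|w_1|^2+|w_2|^2\to0$, and such a sequence exists. Infinite volume therefore contributes nothing to Green's formula:
\begin{equation}
\ip{Hw_1}{w_2}_{\mathcal H}-\ip{w_1}{Hw_2}_{\mathcal H}=\sigma(\Gamma w_1,\Gamma w_2)\,.
\label{green}
\end{equation}

Let $u\in\mathcal K$ have finite energy, and let $\chi(v)$ equal $1$ near zero and vanish at large $v$. Then $\chi u\in D(\Hmax)$ by (\ref{small}), and $\Gamma(\chi u)=u$. The range of $\Gamma$ is thus dense. Together with (\ref{green}), this gives $\ker\Gamma=D(\Hmax^*)=D(\Hmin)$.

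The range is also closed. If $w$ is orthogonal to $D(\Hmin)$ in the graph product, then $Hw\in D(\Hmax)$, $H^2w=-w$ and $\|Hw\|_H=\|w\|_H$. Taking $w_1=w$ and $w_2=Hw$ in (\ref{green}) we get
\[
\|w\|_H^2=\sigma(\Gamma w,\Gamma Hw)\le C'\,\|\Gamma w\|_*\,\|w\|_H\,.
\]
So $\Gamma$ induces an isomorphism of $D(\Hmax)/D(\Hmin)$ onto $\mathcal K$.

By (\ref{green}), the realizations correspond to the subspaces of $\mathcal K$ that coincide with their own $\sigma$-complement. To describe them, define at one fixed volume the frequency components
\[
a_\pm u=\tfrac1{\sqrt2}\left(b^{1/4}u\mp i\,b^{-1/4}u'\right).
\]
They identify $\mathcal K$ with $\mathfrak h\oplus\mathfrak h$, and $\sigma(u,u_1)=i\ip{a_+u}{a_+u_1}-i\ip{a_-u}{a_-u_1}$. A subspace on which $\sigma$ vanishes is the graph of an isometry. It equals its $\sigma$-complement exactly when the isometry is defined on all of $\mathfrak h$ and is onto. We have proved the following.

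\medskip
\noindent\textbf{Result I.} \emph{Under (\ref{hyp}), the realizations are in one-to-one correspondence with the unitary operators $Q$ on $L^2(\mathbb R^n)$, through}
\begin{equation}
D(\hat H_Q)=\{\,w\in D(\Hmax):\ a_-\Gamma w=Q\,a_+\Gamma w\,\}\,.
\label{class}
\end{equation}
\emph{This condition involves only the behaviour of $w$ as $v\to0$.}
\medskip

Three comments are in order.

i) The condition $\Psi(R=0)=0$ used in \cite{M03} does not select a realization. Without the potential, a mode of momentum $p\ne0$ in $\xi$ has the indicial exponents $1\pm\sqrt{1-9p^2}$ at $R=0$, so all its solutions vanish there.

ii) Some hypotheses of the kind (\ref{hyp}) are needed, as the Fourier modes for constant potentials show. If a phantom term $v^a$, $a>0$, is added to $\rho$, all modes have $|w|^2=O(v^{-a/2})$ at infinity, and (\ref{green}) acquires a second boundary term. If $\nu>1$, some modes of small $p$ are not square integrable at $v=0$.

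iii) We never needed the asymptotic form of the solutions near the singularity. This is why the result also holds for the Mixmaster model.

The passage from (\ref{green}) to (\ref{class}) is the usual one for abstract boundary values \cite{GG91}. Hyperbolic equations with operator coefficients were studied in this spirit by Vainerman and Gorbachuk \cite{VG75,V76}. The half-line criterion of \cite{V76} concerns a fixed operator plus a bounded variable part, and does not apply to (\ref{H}). The idea that boundary conditions are needed just where the classical motion ends in finite clock time is due to Gotay and Demaret \cite{GD83}; see also \cite{GM20}. Result I extends their picture to interacting models.

\section{The Spectrum of the Dust Mass}

In this section we assume in addition that $W,U,V$ are of class $C^3$, and that either $V\ge0$ or $V$ has a stationary point where it is positive. The first case includes the truncated model of \cite{M03}. The second includes its Coleman--Weinberg potential, at $\phi=0$. We construct approximate eigenfunctions as Gaussian beams \cite{Ra82}.

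Fix a real $\epsilon$. For small $\delta>0$ put $v=e^s/\delta$ and $w=\sqrt v\,y$. With $\Box=\partial_s^2-\Delta_\xi$,
\begin{gather*}
(H-\epsilon)w=v^{-1/2}\delta^{-2}\left(\delta^2\Box+\mathcal V_\delta\right)y\,,\\
\mathcal V_\delta=e^{2s}V+\delta^{2/3}e^{4s/3}U+\delta^{4/3}e^{2s/3}W-\delta\epsilon e^s-\tfrac14\delta^2\nu^2\,.
\end{gather*}
The rays $(\xi(s),p(s))$ are the trajectories of the Hamiltonian $h=\sqrt{p^2+\mathcal V_\delta}$, and the dust time along them is given by $dt=e^s\,ds/2h$.

For $\delta=0$ there is a ray on which $h>0$ and $t\to\infty$. If $V\ge0$, any ray with $h(0)>0$ will do. Indeed $|\dot\xi|\le1$ and $0\le d(h^2)/ds\le2h^2$, so $h(0)\le h\le h(0)e^s$ and $t\ge s/2h(0)$. In the other case we take the ray at rest at the stationary point. We fix an interval $0\le s\le s_1$, of duration $T$ on this ray. For small $\delta$ the ray with the same initial data is uniformly close to it.

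With $z=\xi-\xi(s)$, set
\[
y=a(s)\,\vartheta(z)\,e^{i\Sigma/\delta}\,,\qquad \Sigma=\Sigma_0(s)+p(s)\cdot z+\tfrac12\,z\cdot Z(s)z\,,
\]
where $\vartheta$ is a cut-off equal to $1$ near $z=0$. The equation $\partial_s\Sigma+h(s,\xi,\nabla\Sigma)=O(|z|^3)$ holds if
\[
\dot\Sigma_0=p\cdot\dot\xi-h\,,\qquad \dot Z+h_{\xi\xi}+h_{\xi p}Z+Zh_{p\xi}+Zh_{pp}Z=0\,.
\]
The solution with $Z(0)=i$ is $Z=KY^{-1}$, where the matrices $(Y,K)$ follow the linearized flow from $(1,i)$. Since $Y^*K-K^*Y=2i$ is conserved, $Y$ stays invertible and $\im Z=(YY^*)^{-1}>0$. Finally we let $a\neq0$ solve $2\dot a\,\partial_s\Sigma+a\,\Box\Sigma=0$ on the ray.

The residual $(\delta^2\Box+\mathcal V_\delta)y$ is then $a\,e^{i\Sigma/\delta}\,O(|z|^3+\delta|z|+\delta^2)$, and the beam has width $\sqrt\delta$. Uniformly on $[0,s_1]$ we obtain
\[
|(\delta^2\Box+\mathcal V_\delta)y|=O(\delta^{3/2})\,|y|\,,\qquad |\delta\dot y+ihy|=O(\delta^{1/2})\,|y|\,,
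\]
with $h$ taken on the ray. The first estimate shows that the current $\delta\,\im\ip{y}{\dot y}$ is constant up to a relative error $O(\delta^{1/2})$. By the second we can then normalize $h|y|^2=1+o(1)$.

Take $\chi=\chi_0(t(s)/T)$, with $0\neq\chi_0\in C_c^\infty(0,1)$ real and $t(s)$ computed at $\delta=0$. Then $\chi w$ is of class $C^2$ with compact support, so it lies in $D(\Hmin)$. As $\delta\to0$, the leading part of $(H-\epsilon)\chi w$ is $2v^{-1/2}\dot\chi\dot y$, and
\[
\delta\,\|\chi w\|^2\to2\int\chi^2\,dt\,,\qquad \delta\,\|(H-\epsilon)\chi w\|^2\to2\int\left(\frac{d\chi}{dt}\right)^2dt\,.
\]
The ratio of the second limit to the first is $O(T^{-2})$, and $T$ is as large as we please. Thus no extension of $\Hmin-\epsilon$ has a bounded inverse.

\medskip
\noindent\textbf{Result II.} \emph{Under the assumptions of this section, the spectrum of every realization is the whole real line.}
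\medskip

In particular this holds for the closed FRW equation (\ref{frw}), for each $\mu^2\ge0$, with or without its potential. The bound $|\epsilon|<\sqrt{3\pi/2}\,M_{Pl}$ is therefore a property of the Gaussian solutions of \cite{M03} and does not extend to the operator. There is no ground state towards which the Universe could relax, and no boundary condition makes the dust mass positive. A spectrum unbounded from below had been found for a flat model, in an adiabatic approximation, in \cite{CMP14}. The ground states obtained there and in \cite{BM06} rely on a cut-off added to the theory.

\section{Phenomenological Implications}

Since the spectrum does not limit the dust mass, any obstruction to a dark matter role has to come from the dynamics. The classical argument of \cite{M03}, refined in \cite{BM06}, leaves open whether it could be evaded by a non-classical state or by a suitable $Q$ in (\ref{class}). We now exclude both possibilities, assuming only (\ref{hyp}). The passage from a stationary estimate to a time integral follows the idea of Kato's smoothing theory \cite{Ka66}.

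Let $w$ be a normalized state in the spectral subspace $\hat H\le-M$, that is, with dust mass at least $M$. Put $w(t)=e^{-it\hat H}w$, and let $\mathsf P$ be the projection on $v\le v_0$. Suppose that $\lambda=1/T$ obeys (\ref{adm}). We split $w=\sum_{k\ge0}w_k$ according to the spectral intervals $(-M_k-\lambda,-M_k]$, where $M_k=M+k\lambda$.

Each pair $(M_k,\lambda)$ obeys (\ref{adm}), and $\|(\hat H+M_k)w_k(t)\|\le\lambda\|w_k\|$. Since $\Theta(Mv_0)/M$ decreases with $M$, inequality (\ref{master}) gives, at all times,
\[
\|\mathsf Pw_k(t)\|^2\le C\lambda\,\frac{\Theta(Mv_0)}{M}\,\|w_k\|^2\,.
\]
Consider the weight $\varphi(t)=(\sin z/z)^2$, with $z=\lambda(t-t_0)/2$. It exceeds $0.9$ on $[t_0,t_0+T]$, its integral is $2\pi/\lambda$, and its Fourier transform vanishes outside $(-\lambda,\lambda)$. For $|j-k|\ge2$ the function $\ip{\mathsf Pw_j(t)}{\mathsf Pw_k(t)}_{\mathcal H}$ contains no frequency in that interval, so its integral against $\varphi$ is zero. Treating even and odd $k$ separately, we get
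\[
\int\varphi\,\|\mathsf Pw(t)\|^2dt\le2\sum_k\int\varphi\,\|\mathsf Pw_k(t)\|^2dt\le C\,\frac{\Theta(Mv_0)}M\,.
\]

\medskip
\noindent\textbf{Result III.} \emph{Assume (\ref{hyp}), and let $M^{-1}\le T\le\min\{M\kappa^{-3/2},\Lambda^{-1/2}\}$. For every realization, every normalized state with dust mass at least $M$, and every $t_0$,}
\begin{equation}
\int_{t_0}^{t_0+T}\mathrm{Prob}_t(v\le v_0)\,dt\ \le\
\begin{cases}C\sqrt{v_0/M}\,,& Mv_0\ge1\,,\\[2pt] C\,(Mv_0)^\theta/M\,,& Mv_0\le1\,.\end{cases}
\label{soj}
\end{equation}
\emph{The constant depends only on $\nu$ and $\theta$. It is independent of the potentials, of the number of fields and of $Q$.}
\medskip

Let $\varrho_d=M/2\pi^2R^3$ be the density of a dust of mass $M$ at the volume $v_0$. Then $\sqrt{v_0/M}=(6\pi\ell^2\varrho_d)^{-1/2}$, which is the age of an Einstein--de Sitter Universe of that density. Quantum effects can lengthen this time by at most a fixed factor. We draw three consequences.

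i) Suppose that inflation starts at the radius $R_i$, with energy density $\varrho_I$ and Hubble rate $H_I=(8\pi\ell^2\varrho_I/3)^{1/2}$. It then keeps the Universe at $R\le eR_i$ for a time $1/H_I$. Let $t_i$ be the expected time actually spent at these radii, that is, the left side of (\ref{soj}). For $Mv_0\ge1$ we find
\begin{equation}
H_I\,t_i\le C\sqrt{\frac{\varrho_I}{\varrho_d(R_i)}}=C\,f_e^{-1/2}\,e^{-3\mathcal N/2}\,,
\label{nogo}
\end{equation}
where $\mathcal N$ is the number of e-folds and $f_e$ is the ratio $\varrho_d/\varrho_I$ at the radius $e^{\mathcal N}R_i$.

The estimates of \cite{M03} are $M\sim10^{82}\,$GeV for the dark matter and $\epsilon_\Lambda\sim10^{36}\,$GeV for the total vacuum energy at $R_i$. With these values $Mv_0\gg1$ and $H_It_i\lesssim C\times10^{-23}$, whereas inflation requires $H_It_i\gtrsim1$. If $V\ge0$ we may take $T=8\ell^2M/9\pi\sim10^{19}\,$s. This exceeds the age of the Universe, so an uncertain starting time of inflation does not weaken the bound.

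ii) Conversely, a state with dust mass at least $M$ can spend a Hubble time at those radii only if $M\lesssim C\epsilon_\Lambda$. With the same estimates, the corresponding density parameter today is at most of order $C\times10^{-46}$. This dynamical limit replaces the value $10^{-63}$, which came from the spectral bound disproved in Section~5.

iii) The singularity is avoided in a quantitative sense, whatever the sign of the dust mass. For any normalized $w\in D(\hat H)$, inequality (\ref{master}) gives $\mathrm{Prob}_t(v\le v_0)\le C'v_0^\theta\,(1+\|\hat Hw\|^2)$ for small $v_0$, uniformly in $t$ and $Q$. Hence the mean value of $v^{-a}$ stays bounded for all time if $0<a<1-\nu$.

The constant $C$ has not been computed, so the numbers above are orders of magnitude up to this factor. The analysis is restricted to homogeneous geometries and to the orderings $0\le\nu<1$. It also uses the conservation of $\hat H$, which fails if the action depends explicitly on the clock, as in the mimetic models where dust is produced during inflation \cite{ChM26}. For the minimally coupled reference fluid of \cite{M03}, inequality (\ref{nogo}) holds for every inflaton potential, quantum state and condition at the singularity allowed by Result III.

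\end{document}
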